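# Strong and weak cells have the same dg ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laugwitz and Miemietz proved that a strong left cell of a dg 2-category and the weak left cell containing it have the same maximal ideal spectrum. We deduce this from two identities, $SWS=S$ and $WSW=W$, between the associated 2-representations. One line of calculation then matches all dg ideals. Separately, we give a short proof of a corrected form of their classification of cell 2-representations for projective bimodules, with examples showing that the corrections are needed.

## 1. The theorem

We use the definitions of [LM]. Let $\mathscr C$ be a pretriangulated dg 2-category over a field $\Bbbk$, and let $P=\mathbf P_{\mathtt i}$ be a principal 2-representation. Its objects are the 1-morphisms with source $\mathtt i$, and a 1-morphism $H$ acts by left composition.

A *2-subrepresentation* is a family of thick subcategories stable under the action. Here *thick* means full and closed under dg isomorphisms, shifts, cones and dg direct summands. A *dg ideal* is a family of subcomplexes of the Hom complexes that is stable under the action and under composition with arbitrary morphisms. The set of maximal proper dg ideals is denoted by $\operatorname{MaxSpec}$.

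For a dg indecomposable $F\in P$, let

- $S_F$ be the thick closure of the objects $HF$;
- $T_F$ be the dg ideal of $P$ generated by $\mathrm{id}_F$;
- $W_F$ be the largest 2-subrepresentation of $P$ contained in $T_F$.

Then $F$ and $G$ lie in the same *strong left cell* if $S_F=S_G$, and in the same *weak left cell* if $T_F=T_G$. If $F$ has strong cell $\mathcal L$ and weak cell $\mathcal L'$, then $S_F$ and $W_F$ are denoted in [LM] by $\mathbf R^{\le}_{\mathcal L}$ and $\mathbf R^{\preceq}_{\mathcal L'}$. Their quotients by maximal dg ideals, completed under twisted complexes, are the strong and weak *cell 2-representations*.

**Theorem 1.** *Put $S=S_F$ and $W=W_F$. Then $S\subseteq W$, and the maps*
$$I\longmapsto \text{the ideal of $W$ generated by $I$},\qquad J\longmapsto J\cap S$$
*are mutually inverse, inclusion-preserving bijections between the dg ideals of $S$ and those of $W$. In particular, they give a bijection*
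$$\operatorname{MaxSpec}(\mathbf R^{\le}_{\mathcal L})\longleftrightarrow\operatorname{MaxSpec}(\mathbf R^{\preceq}_{\mathcal L'}).$$

**Previous work.** The last assertion is the main theorem of [LM], their Theorem 4.4.4. Theirs is the only proof I know. It uses six lemmas:

- a presentation of each object of $W$ as a retract (4.3.3);
- separate arguments for the two composites of extension and restriction (3.3.4 and 4.3.4);
- three arguments by contradiction, for properness, going up and going down (4.4.1–4.4.3).

The statement for all ideals is not formulated there, although it follows from their Lemmas 3.3.4 and 4.3.4.

**What is new.** We regard 2-subrepresentations and ideals as elements of one semigroup. Extension and restriction then become the same operation, and a single calculation handles both composites. The proof needs no retract presentations and no argument about properness or maximality. It uses only the definitions above.

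The underlying idea is classical. It is the correspondence between the ideals of rings $R$ and $eRe$ when $ReR=R$ [La, §21], and in semigroup terms it is a relative of Green's lemma [Gr]. For Morita invariance of ideals in preadditive categories, see [PSV, Lemma 2.3]. For related correspondences in module categories, see [St, §10] and [CSZ, Theorem 5.9]. None of these results is used below.

## 2. Proof of Theorem 1

**The inclusion.** The objects $Y$ with $\mathrm{id}_Y\in T_F$ are stable under the action. They form thick subcategories, because the identity of an isomorphic copy, shift, cone or summand is a sum of maps factoring through the original objects. So they are exactly the objects of $W$. They include $F$, whence $S\subseteq W$.

**The semigroup.** Consider families $U$ of subcomplexes $U(Y,Z)\subseteq\operatorname{Hom}_P(Y,Z)$ that are stable under the action. Let $UV$ be the span of all composites $u\circ v$ with $u\in U$ and $v\in V$. This is again such a family, since
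$$\partial(u\circ v)=\partial u\circ v\pm u\circ\partial v,\qquad H(u\circ v)=H(u)\circ H(v).$$
The product is associative and preserves inclusions.

Identify a 2-subrepresentation $M$ with its family of morphisms, taken to be zero on pairs of objects not both in $M$. Since $M$ contains its identities, its dg ideals are exactly the families $U$ with $MUM=U$. The two maps in the theorem are
$$I\longmapsto WIW,\qquad J\longmapsto SJS.$$

**Two identities.** We have
$$SWS=S,\qquad WSW=W.$$
The first holds because $S$ is full in $W$. For the second, $PSP$ is a dg ideal of $P$ containing $\mathrm{id}_F$, so $W\subseteq T_F\subseteq PSP$. Thus every morphism of $W$ is a sum of composites through objects of $S$. The factors lie in $W$, because $W$ is full and contains $S$.

**The calculation.** If $I=SIS$, then
$$S(WIW)S=(SWS)\,I\,(SWS)=SIS=I.$$
Exchanging the letters $S$ and $W$ gives $W(SJS)W=J$ whenever $J=WJW$. So the two maps are inverse isomorphisms of posets, and therefore match the maximal proper ideals. ∎

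**Consequences.** The other comparison results of [LM] follow at once. If $S_F=S_G$, then $G\in W_F$ and $F\in W_G$, so $T_F=T_G$. Hence every strong left cell lies in a weak one.

Also, $WIW\cap S=I$ says that $S/I\to W/WIW$ is fully faithful. This persists for twisted complexes, whose morphisms are matrices. So each strong cell 2-representation embeds in the corresponding weak one, as in [LM, Proposition 4.5.3].

## 3. Supplement: projective bimodules

The proof of the main theorem is complete. This section treats the other result highlighted in [LM], the classification of cell 2-representations of $\mathscr C_A$ in their §§5.3–5.4. That result is false as stated (see Section 4), so we prove a corrected form. The proof avoids classifying the cells and does not use apexes. The use of local endomorphism rings to get uniqueness is standard in finitary 2-representation theory; see [MM].

Let $\Bbbk$ be algebraically closed. (The proof of [LM, Proposition 5.3.1] also uses that the residue fields are $\Bbbk$.) Let $A=A_1\times\dots\times A_n$ be a finite-dimensional dg algebra with indecomposable factors. Assume that $1$ is a sum of primitive orthogonal idempotents $e,e',\dots$ that are cycles of degree zero.

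The 1-morphisms $i\to j$ of $\mathscr C_A$ are the dg bimodules in the thick closure of $A_j\otimes A_i$ and, if $i=j$, of $A_i$. Call a dg module or bimodule *graded-projective* if it is projective after forgetting the differential. There are two evident 2-representations $N\subseteq N^+$:

- the *natural* one, for which $N(j)$ is the thick closure of the left module $A_j$;
- $N^+$, for which $N^+(j)$ consists of all finite-dimensional graded-projective dg $A_j$-modules.

An object is *contractible* if its identity is a boundary. A 2-representation is *acyclic* if all its objects are contractible. An object $Y\in N(j)$ with zero cohomology is contractible: the complex $\operatorname{Hom}(M,Y)$ is exact for $M=A_j$, hence for all $M\in N(j)$, including $M=Y$.

Call $A_i$ and the bimodules $Ae'\otimes eA$ with $e\in A_i$ the *standard* objects of $P=\mathbf P_i$. Their endomorphism algebras are the graded centre $Z$ of $A_i$ and the algebras $(e'Ae')^{\mathrm{op}}\otimes eAe$. All of these are local. By Krull–Schmidt, every object of $P$ is, as a graded bimodule, a finite sum of shifts of standard objects.

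**Theorem 2.** *Let $I$ be a maximal dg ideal of $W=W_F$, with weak cell 2-representation $C$. There is a standard $X\in W$ such that $I$ is the unique maximal dg ideal omitting $\mathrm{id}_X$, and one of the following holds.*

*(a) $X=A_i$ is not graded-projective, and $W=P$. In this case put $B=Z$.*

*(b) $X=Ae'\otimes eA$, and all objects of $W$ are graded-projective. In this case put $B=eAe$.*

*If $\partial(\operatorname{rad}B)\not\subseteq\operatorname{rad}B$, then $C$ is acyclic. Otherwise, up to dg equivalence:*

- *in case (a), $C(i)$ is the category of finite-dimensional complexes, and $C(j)=0$ for $j\ne i$;*
- *in case (b), there are full inclusions $N\subseteq C\subseteq N^+$.*

*If $A$ is concentrated in degrees $\le0$, then $N^+=N$, and the thick closure of a non-acyclic strong cell 2-representation in the corresponding weak one is the whole weak one.*

*Proof.* We work in the plain quotient $W/I$, since passing to twisted complexes preserves the conclusions. Say that $Y\in W$ *survives* if $\mathrm{id}_Y\notin I$.

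*Step 1: the surviving objects.* Some object survives, hence so does one of its standard graded summands $X$. An ideal omitting $\mathrm{id}_X$ meets the local algebra $\operatorname{End}(X)$ inside its radical. Two such ideals cannot sum to $W$, so $I$ contains every such ideal. This proves uniqueness. Moreover:

> $(*)$ If $X'$ is standard and both $X'$ and $Y$ survive, then $X'$ is a graded summand of some $HY$.

Indeed, by maximality, $\mathrm{id}_{X'}$ is congruent modulo $I$ to a sum of composites $X'\to HY\to X'$ of homogeneous maps. By locality, one of these composites is invertible. Shifts can be absorbed into $H$.

Suppose that some object of $W$ is not graded-projective. Then $A_i$ is not graded-projective and lies in $W$. So $W=P$, and $X=A_i$ survives because its identity generates $P$. The action preserves graded-projectivity, so by $(*)$ no graded-projective object survives. This is case (a), and every object of $W/I$ is a graded sum of shifts of $A_i$.

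Otherwise we are in case (b). Applying $(*)$ with $Y=X$ shows that every object of $W/I$ is a graded sum of shifts of objects $Ae''\otimes eA$.

*Step 2: the acyclic case.* Suppose that $\partial(\operatorname{rad}B)\not\subseteq\operatorname{rad}B$. Homogeneous elements of nonzero degree are nilpotent, so they lie in $\operatorname{rad}B$. Hence $\partial b$ is a unit for some $b$ of degree $-1$.

For $Y\in W/I$, Step 1 gives a degree-zero isomorphism $\varphi\colon Y'\to Y$, not necessarily closed. Here $Y'$ is a dg direct sum of shifts of standard objects on which $B$ acts. The action of $b$ gives $h\in\operatorname{rad}\operatorname{End}(Y')$ with $\partial h$ invertible. Put $g=\varphi h\varphi^{-1}$. By the Leibniz rule, $\partial g\equiv\varphi(\partial h)\varphi^{-1}$ modulo the radical. So $\partial g$ is invertible, and $\mathrm{id}_Y=\partial\big(g(\partial g)^{-1}\big)$.

In Steps 3 and 4, assume that $\partial(\operatorname{rad}B)\subseteq\operatorname{rad}B$.

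*Step 3: case (a).* The dg ideal generated by $\operatorname{rad}Z$ is spanned by composites $u\circ H(z)\circ v$ of homogeneous maps, with $z\in\operatorname{rad}Z$. If such a composite is an endomorphism of $A_i$, it equals $\pm(u\circ v)\circ z\in\operatorname{rad}Z$ by the interchange law. So this ideal omits $\mathrm{id}_{A_i}$ and lies in $I$.

Hence $\operatorname{End}_{W/I}(A_i)=\Bbbk$. By Step 1, $\operatorname{Hom}_{W/I}(A_i,-)$ is an equivalence onto finite-dimensional complexes, and the components with $j\ne i$ vanish.

*Step 4: case (b).* By the Leibniz rule,
$$\operatorname{rad}(Ae)=\{a\in Ae: eAa\subseteq\operatorname{rad}B\}$$
is a dg submodule. So the simple module $L=Ae/\operatorname{rad}(Ae)$ is a dg module, and $eL=\Bbbk$. Consider the morphism of 2-representations
$$\Phi=-\otimes_AL\colon W\to N^+.$$
It is full. For free bimodules this follows from the surjectivity of $A\to\operatorname{End}_\Bbbk(L)$ (Burnside's theorem), and fullness passes to graded summands.

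Let $f$ be a homogeneous morphism in $W(j)$ with $\Phi(f)\ne0$. For every $l$, the identity of $A_l$ factors through
$$A_l\otimes_\Bbbk\Phi(f)=\Phi\big((A_l\otimes A_j)f\big).$$
So the identity of every object of $N^+(l)$ is a sum of maps factoring through this morphism. By fullness, $f$ and $\ker\Phi$ together generate $W$. Since $\Phi(X)=Ae'\neq0$, the ideal $\ker\Phi$ is maximal and omits $\mathrm{id}_X$. Thus $\ker\Phi=I$.

Finally, for $M\in N$ we have $M\otimes eA\in W$ and $\Phi(M\otimes eA)=M$. Hence $N\subseteq C\subseteq N^+$.

*Step 5: degrees $\le0$.* Write $M\in N^+$ as a graded sum of shifts of modules $Ae_r$, with generators $m_r$. For degree reasons, $\partial m_r$ involves only generators of degree greater than that of $m_r$. So $M$ is an iterated cone of these modules and lies in $N$.

By Section 2, a non-acyclic strong cell 2-representation embeds in its weak counterpart $C$. It contains a non-contractible object $Y\in C(j)$, which therefore has nonzero cohomology. So a shift of $\Bbbk$ is a summand of the complex $Y$. This settles case (a). In case (b), a shift of each $A_l$ is a dg summand of $(A_l\otimes A_j)Y=A_l\otimes_\Bbbk Y$, and the modules $A_l$ generate $N$. ∎

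## 4. Why the corrections are needed

Proposition 5.3.1 and Corollary 5.4.3 of [LM] identify the non-acyclic cell 2-representations of type (b), weak or strong, with $N$ itself. They impose no degree restriction and take no thick closure. The following examples show that neither qualification can simply be dropped. They do not affect Theorem 1.

**Example 1: the degree restriction.** Let $A=\Bbbk[x]/(x^2)$, with $|x|=1$ and $\partial=0$. Bimodules are modules over the exterior algebra $E=A\otimes A^{\mathrm{op}}$, and $A=E/tE$ for $t=x\otimes1-1\otimes x$. Take generators $f,a$ of degree $0$ and $b$ of degree $1$, and put
$$F=Ef,\quad \partial f=tf;\qquad K=Aa\oplus Ab,\quad \partial a=b.$$
As graded $E$-modules,
$$F\oplus K=A(tf+b)\oplus E(f+a)\oplus Aa,$$
and
$$\partial(tf+b)=0,\qquad \partial(f+a)=tf+b,\qquad \partial a=(tf+b)-t(f+a).$$
Thus $F\oplus K$ is an iterated cone of shifts of $A$ and $E$, so $F$ is a 1-morphism of $\mathscr C_A$. It is isomorphic to $A\otimes A$ as a graded bimodule, so it lies in the same weak left cell.

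By Step 4, both cell 2-representations of $F$ contain $Y=F\otimes_A\Bbbk$, which is the module $A$ with differential $1\mapsto x$. This module has zero cohomology, so $(A\otimes A)Y=A\otimes_\Bbbk Y$ is contractible. But $Y$ is not contractible, since it has no nonzero endomorphism of degree $-1$.

No object of $N$ has both properties. Hence these two cell 2-representations are neither acyclic nor equivalent to $N$.

**Example 2: the thick closure.** Let $A$ be the Kronecker algebra in degree zero. Let
$$V=\big((e_1A)^2\to(e_2A)^3\big)$$
be the minimal projective resolution of the indecomposable preprojective right module of dimension $7$. That module has endomorphism ring $\Bbbk$ and no self-extensions. So $M\mapsto M\otimes V$ is fully faithful from the idempotent complete category $K^b(\operatorname{proj}A)$ to the homotopy category of bimodules.

Let $Q$ be the one-dimensional projective left module, and put $F=Q\otimes V$. Every object of $S_F$ is then homotopy equivalent to some $M\otimes V$. The functor $\Phi$ of Step 4, for $e=e_1$, sends $M\otimes V$ to a shift of $M\oplus M$.

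So every object of the corresponding strong cell 2-representation has even Euler characteristic. It contains $Q\oplus Q$ but not $Q$. It is therefore neither acyclic nor dg idempotent complete, and in particular it is not equivalent to $N$.
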